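\documentclass[12pt]{article}

\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Restricted projections and submodularity in $\Q_p^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-0.7in}

\begin{abstract}
We give an elementary proof of the Johnsrude--Lin restricted projection theorem in $\Q_p^n$, valid for every prime $p$. Fourier decoupling is replaced by three first-moment inequalities and an induction on $n$.
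\end{abstract}

\section{Introduction}

Fix a prime $p$ and integers $1\leq m<n$. A tuple $V=(v_1,\ldots,v_m)$ of vectors in $\Q_p^n$ determines a linear map
\[
    P_V:\Q_p^n\to\Q_p^m,\qquad P_V(x)=(v_1\cdot x,\ldots,v_m\cdot x).
\]
One would like to know how much Hausdorff dimension a set can lose under $P_V$. Over $\R$, Marstrand's theorem \cite{Mar} and its extensions (see \cite{Mat}) say that for almost every $V$ the only loss is the one forced by the dimension of the target. Restricted projection theorems reach the same conclusion when $V$ is confined to a curve. Such theorems were proved in $\R^3$ in \cite{KOV,PYZ,GGGHMW}, and in $\R^n$ by Gan--Guo--Wang \cite{GGW}. Johnsrude--Lin \cite{JL} established the following $p$-adic version for $p>n$, and our aim is to give it a short proof.

\begin{theorem}\label{mainthm}
Let $\gamma(t)=(\frac{t}{1!},\ldots,\frac{t^n}{n!})$ and $V(t)=(\gamma^{(1)}(t),\ldots,\gamma^{(m)}(t))$. If $A\subseteq\Q_p^n$ is Borel, then
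\[
    \dim_H P_{V(t)}[A]=\min(m,\dim_H A)\qquad\text{for almost every }t\in\Z_p.
\]
\end{theorem}

Results of this kind are an input to effective density and equidistribution theorems for unipotent flows; see \cite{LM} and the discussion in \cite{JL}. The proofs in \cite{GGW,JL} have three layers: a high--low argument, an iterated decomposition of a cone in frequency space, and decoupling for the moment curve \cite{BDG,GLYZ}. The recent positive-measure theorem of Jeon--Oh \cite{JO} over $\R$ builds on the same scheme. Over $\Q_p$, Lou \cite{Lou} uses Kakeya estimates modulo $p^\ell$ to compare polynomial projections at different parameters with one another, rather than with the original set. The proof below uses none of these tools. The only result it quotes is Frostman's lemma.

Our conventions are as follows.
\begin{itemize}
    \item $\Pi_t=P_{V(t)}$, and $\nu_t=(\Pi_t)_*\nu$ for a measure $\nu$ on $\Q_p^n$.
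    \item $\mu$ is the Haar probability measure on $\Z_p$. Vectors carry the maximum norm, and $B(x,\rho)$ is a closed ball.
    \item Elements of $\Z^n$ are indexed by $0,\ldots,n-1$. The standard basis is $e_0,\ldots,e_{n-1}$, and $\one=(1,\ldots,1)$. The symbols $\leq$, $\vee$ (maximum) and $\wedge$ (minimum) act coordinatewise.
    \item The \emph{gaps} of $a\in\Z^n$ are the numbers $g_j(a)=a_j-a_{j+1}$, $0\leq j\leq n-2$.
    \item $C$ and the constants in $O(\cdot)$ depend only on $n$.
\end{itemize}

As in \cite{JL}, we deduce Theorem \ref{mainthm} from an estimate at a single scale.

\begin{theorem}\label{proj}
Let $0<\alpha\leq m$, $0<\eps<\frac13$ and $\delta\in p^{-\N}$. Let $\nu$ be a Borel probability measure on $\Z_p^n$ such that
\begin{equation}\label{frostman}
    \nu(B(x,\rho))\leq\kappa\rho^\alpha\qquad\text{for all $x\in\Z_p^n$ and $\rho\geq\delta$.}
\end{equation}
Then there is $J_\delta\subseteq\Z_p$ with $\mu(\Z_p\setminus J_\delta)\leq p(C/\eps)^C\delta^\eps$, and for each $t\in J_\delta$ there is $F_{\delta,t}\subseteq\Z_p^n$ with $\nu(\Z_p^n\setminus F_{\delta,t})\leq\delta^\eps$, such that
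\begin{equation}\label{projbound}
    \nu_t\bigl(B(\Pi_t w,\delta)\bigr)\leq C\kappa\,\delta^{\alpha-C\eps\log(1/\eps)}\qquad\text{for all }w\in F_{\delta,t}.
\end{equation}
\end{theorem}

\begin{remark}
The corresponding result \cite[Theorem 1.2]{JL} loses $O(\sqrt\eps)$ in the exponent. It involves an auxiliary scale $b_1$, which we have absorbed into $\kappa$, so that our loss is a power of $\delta$ and not of $\delta/b_1$. It also comes with numerical constants. Our $C$ is effective, but we have not computed it. The explicit decoupling and Vinogradov bounds of \cite{JL} are separate results, which we neither use nor reprove.
\end{remark}

\begin{proof}[Proof of Theorem \ref{mainthm} from Theorem \ref{proj}]
The upper bound holds for every $t$, since $\Pi_t$ is a Lipschitz map into $\Q_p^m$. For the lower bound, let $0<\alpha<\min(m,\dim_HA)$. After intersecting $A$ with a large ball and dilating, we may assume that $A\subseteq\Z_p^n$ and still $\dim_HA>\alpha$. Frostman's lemma for Borel subsets of compact metric spaces (\cite{How}, \cite[Chapter 8]{Mat}) provides a probability measure $\nu$, supported on a compact subset of $A$, and a constant $\kappa$ such that \eqref{frostman} holds for all $\rho>0$.

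Fix $\eps$ so small that $\beta=\alpha-C\eps\log(1/\eps)>0$. By Borel--Cantelli, almost every $t$ lies in $J_{p^{-N}}$ for all large $N$. For such $t$ and large $N_0$, the set $G=A\cap\bigcap_{N\geq N_0}F_{p^{-N},t}$ has $\nu(G)\geq\frac12$. Cover $\Pi_t[A]$ by balls with radii $\rho_i\in\{p^{-N}:N\geq N_0\}$. A ball that meets $\Pi_t[G]$ is centered at a point of $\Pi_t[G]$, so \eqref{projbound} applies to it. Hence $\frac12\leq C\kappa\sum_i\rho_i^\beta$, and $\dim_H\Pi_t[A]\geq\beta$. Now let $\eps\to0$ and $\alpha\to\min(m,\dim_HA)$ along sequences.
\end{proof}

Here is the idea of the proof. A point of $\Q_p^n$ is a polynomial of degree less than $n$, and $\Pi_t$ reads off its first $m$ Taylor coefficients at $t$. Let $I(a)$ be the information gained by learning the first $a_j$ digits of the $j$th Taylor coefficient, for every $j$. At a typical point and parameter, $I$ is essentially Lipschitz and submodular. Moreover, if one gap $g_j(a)$ is much larger than the others, then a small change of $t$ affects only the $j$th coefficient, and we face a projection problem in the plane. This gives a dichotomy: either the last known digits of coefficient $j$ carry full information, or the next digits of coefficient $j+1$ carry none. In both cases the gap can be narrowed for free. If we can continue until all gaps are closed, we will have compared a fiber of $\Pi_t$ with a ball. The obstacle is that several gaps may be tied for largest, and submodularity is what overcomes it.

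Two ingredients are borrowed. The planar estimate is a localized form of Kaufman's averaging argument \cite{Kau}. The use of submodular inequalities for anisotropic boxes in projection problems comes from B\'enard--He \cite{BH}; see also \cite{BHZ,Lin}, where it yields subcritical and dimension-increment estimates. Reducing a projection bound to linear problems on short ranges of scales is also a familiar strategy, going back at least to \cite{HS}. To our knowledge, what is new is Proposition \ref{descent}, which extracts the sharp exponent from these ingredients.

The paper is organized as follows. Section \ref{discr} reduces Theorem \ref{proj} to an estimate for the mass of a typical tube. Section \ref{moments} proves that estimate, assuming a proposition about functions on $\Z^n$. Section \ref{descsection} proves the proposition.

\section{Discretization}\label{discr}

Let $\cP$ be the space of polynomials over $\Q_p$ of degree less than $n$, normed by the largest coefficient, and let $\cP_0$ be its unit ball. Define the Taylor coefficients of $f\in\cP$ by $f(t+T)=\sum_{j=0}^{n-1}c_j(f,t)T^j$. They satisfy
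\begin{equation}\label{taylor}
    c_j(f,t+u)=\sum_{k=0}^{n-1-j}\binom{j+k}{j}c_{j+k}(f,t)\,u^k.
\end{equation}
For $t\in\Z_p$ and $a\in\Z^n$, the \emph{box}
\[
    L_t(a)=\{f\in\cP:|c_j(f,t)|_p\leq p^{-a_j}\text{ for all }j\}
\]
is a compact open subgroup of $\cP$. For fixed $t$ the $c_j(\cdot,t)$ are linear coordinates on $\cP$. Therefore
\begin{equation}\label{lattice}
    L_t(a)\cap L_t(a')=L_t(a\vee a'),\qquad L_t(a)+L_t(a')=L_t(a\wedge a'),
\end{equation}
and if $a\leq a'$ then $L_t(a')$ has index $p^{\|a'-a\|_1}$ in $L_t(a)$. From \eqref{taylor} and the ultrametric inequality,
\begin{equation}\label{stable}
    L_t(a)=L_{t'}(a)\qquad\text{if $|t-t'|_p\leq p^{-D}$ and all gaps of $a$ are at most $D$.}
\end{equation}
In particular, $L_t(s\one)=B(0,p^{-s})$ for all $t\in\Z_p$ and $s\in\Z$.

\begin{theorem}[Tube estimate]\label{tube}
Let $\nu$ be a Borel probability measure on $\cP_0$, let $N\geq2$ be an integer, and let $1\leq E\leq N$. Put $\tau=(N,\ldots,N,0,\ldots,0)$, with $m$ entries equal to $N$. Then, for all $(f,t)$ outside a set of $(\nu\times\mu)$-measure at most $N^Cp^{-E}$,
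\begin{equation}\label{tubebound}
    p^{mN}\nu\bigl(f+L_t(\tau)\bigr)\leq p^{CE\log(2N/E)}\max_{0\leq s\leq N}p^{ms}\nu\bigl(B(f,p^{-s})\bigr).
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{proj} assuming Theorem \ref{tube}]
Write $\delta=p^{-N}$ and $E=3\eps N$. If $E<1$ then $p\delta^\eps\geq1$, and we may take $J_\delta=\emptyset$. So assume $1\leq E<N$.

Let $q=(n-1)!$, and attach to $w=(w_1,\ldots,w_n)\in\Z_p^n$ the polynomial
\[
    f_w(T)=\sum_{k=0}^{n-1}\frac{q}{k!}w_{k+1}T^k\in\cP_0,\qquad\text{so that}\qquad c_j(f_w,t)=\frac{q}{j!}\,\gamma^{(j+1)}(t)\cdot w.
\]
Let $\nu'$ be the image of $\nu$ under $w\mapsto f_w$. Each $q/j!$ is an integer between $1$ and $q$. Hence $\|\Pi_t(w'-w)\|\leq\delta$ implies $f_{w'}-f_w\in L_t(\tau)$, and also $\|w'-w\|\leq q\|f_{w'}-f_w\|$. It follows that
\[
    \nu_t\bigl(B(\Pi_tw,\delta)\bigr)\leq\nu'\bigl(f_w+L_t(\tau)\bigr),\qquad \nu'\bigl(B(f_w,p^{-s})\bigr)\leq\kappa q^mp^{-\alpha s}\quad(0\leq s\leq N).
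\]
Apply Theorem \ref{tube} to $\nu'$. Since $\alpha\leq m$, the maximum in \eqref{tubebound} is at most $\kappa q^mp^{(m-\alpha)N}$. Thus the inequality \eqref{projbound} holds for all $(w,t)$ outside a set $X$ with
\[
    (\nu\times\mu)(X)\leq N^Cp^{-3\eps N}\leq(C/\eps)^C\delta^{2\eps}.
\]
Let $F_{\delta,t}=\{w:(w,t)\notin X\}$, and let $J_\delta$ be the set of $t$ with $\nu(F_{\delta,t})\geq1-\delta^\eps$. Markov's inequality gives the required bound on $\mu(\Z_p\setminus J_\delta)$.
\end{proof}

\section{Tube estimate via first moments}\label{moments}

We first state the combinatorial proposition, and then show that it applies to the logarithms of the masses of boxes. Write $Q_W=\{b\in\Z^n:\|b\|_\infty\leq W\}$ and $\partial_jh(b)=h(b+e_j)-h(b)$.

\begin{definition}
Let $\eta\geq0$. A function $h:Q_W\to\R$ is \emph{$\eta$-admissible} if the following hold whenever all the points involved lie in $Q_W$.
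\begin{enumerate}[label=(A\arabic*)]
    \item\label{A1} $-\eta\leq\partial_jh(b)\leq1+\eta$.
    \item\label{A2} If $b\leq b'$ and $b_j=b_j'$, then $\partial_jh(b')\leq\partial_jh(b)+\eta$.
    \item\label{A3} If $0\leq j\leq n-2$ and $g_j(b)\geq g_i(b)+4$ for all $i\neq j$, then
    \[
        \partial_jh(b-e_j)\geq1-\eta\qquad\text{or}\qquad\partial_{j+1}h(b)\leq\eta.
    \]
\end{enumerate}
\end{definition}

\begin{proposition}[Descent]\label{descent}
There is an integer $W=W(n)\geq1$ with the following property. Let $h:Q_W\to\R$ be $\eta$-admissible, let $1\leq m<n$, and put $\Phi(b)=h(b)-\sum_{j<m}b_j$. Then some $b\in Q_W$ has all gaps equal to $-1$ and satisfies
\[
    \Phi(b)\leq\Phi(0)+W\eta.
\]
\end{proposition}

Let $\nu$ be as in Theorem \ref{tube}. For $f\in\operatorname{supp}\nu$ and $t\in\Z_p$, set
\[
    M(a)=\nu\bigl(f+L_t(a)\bigr)>0.
\]
We regard $M(a)$ as a random variable, and write $\mathbb{E}$ for the integral over $(f,t)$ against $\nu\times\mu$. The three parts of the next lemma correspond to \ref{A1}--\ref{A3}.

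\begin{lemma}\label{first}
Let $a,a'\in\Z^n$, and let $r\geq1$ be an integer.
\begin{enumerate}[label=(\alph*)]
    \item If $a\leq a'$, then $\displaystyle\mathbb{E}\,\frac{M(a)}{M(a')}\leq p^{\|a'-a\|_1}$.
    \item $\displaystyle\mathbb{E}\,\frac{M(a)M(a')}{M(a\vee a')M(a\wedge a')}\leq1$.
    \item If $g_j(a)\geq2r$ and $g_j(a)\geq g_i(a)+4r$ for all $i\neq j$, then
    $\displaystyle\mathbb{E}\,\frac{M(a)-M(a+re_{j+1})}{M(a-re_j)}\leq nrp^{-r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) and (b), fix $t$, write $L=L_t(a)$ and $L'=L_t(a')$, and integrate in $f$.

(a) A coset $X$ of $L'$ with positive mass contributes $\nu(X+L)$ to the integral. Each coset of $L$ contains $p^{\|a'-a\|_1}$ cosets of $L'$, and the bound follows.

(b) By \eqref{lattice}, a coset $X$ of $L\cap L'$ with positive mass contributes $\nu(Y)\nu(Y')/\nu(Z)$, where $Y=X+L$, $Y'=X+L'$ and $Z=X+L+L'$. The pair $(Y,Y')$ determines $X=Y\cap Y'$. Summing over all pairs of cosets $Y,Y'$ inside a given $Z$ yields $\nu(Z)$, and these masses add up to $1$.

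(c) Now fix $f$ and integrate in $t$. We claim that if $D=g_j(a)\geq r$ and all other gaps of $a$ are at most $D-2r$, then
\begin{equation}\label{shell}
    \int_{\Z_p}\frac{M(a)-M(a+e_{j+1})}{M(a-re_j)}\,d\mu(t)\leq np^{-r}.
\end{equation}
Under the hypotheses of (c), the claim applies to $a+se_{j+1}$ for each $0\leq s<r$. Since $M(a+se_{j+1}-re_j)\leq M(a-re_j)$, summing over $s$ proves (c).

To prove \eqref{shell}, let $U\subseteq\Z_p$ be a ball of radius $p^{r-D}$. All gaps of $a-re_j$ are at most $D-r$. By \eqref{stable}, the box $L=L_t(a-re_j)$ is therefore the same for all $t\in U$. For $\varphi\in L$, let
\[
    U_\varphi=\{t\in U:\varphi\in L_t(a)\setminus L_t(a+e_{j+1})\}.
\]
Suppose that $t,t+u\in U_\varphi$. Then $c_j(\varphi,t)$ and $c_j(\varphi,t+u)$ have norm at most $p^{-a_j}$, while $|c_{j+1}(\varphi,t)|_p=p^{-a_{j+1}}$. For $k\geq2$,
\[
    |c_{j+k}(\varphi,t)u^k|_p\leq p^{-a_{j+1}+(k-1)(D-2r)}\,p^{k(r-D)}=p^{-a_j-(k-2)r}\leq p^{-a_j}.
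\]
So the linear term in \eqref{taylor} also has norm at most $p^{-a_j}$, which means that $|(j+1)u|_p\leq p^{-D}$. Thus $U_\varphi$ has diameter at most $np^{-D}$, and $\mu(U_\varphi)\leq np^{-r}\mu(U)$. By Fubini,
\[
    \int_U\bigl(M(a)-M(a+e_{j+1})\bigr)\,d\mu(t)=\int_{f+L}\mu(U_{f'-f})\,d\nu(f')\leq np^{-r}\mu(U)\,\nu(f+L).
\]
Divide by $\nu(f+L)$ and sum over the balls $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tube} using Proposition \ref{descent}]
The statement involves only the masses of balls of radius $p^{-N}$, and both sides of \eqref{tubebound} are constant in $f$ on such balls. So we may assume that $\nu$ is a multiple of Haar measure on each of them. The maximum in \eqref{tubebound} is then equal to the supremum over all $s\in\Z$. We may also assume that $p^E\geq2nN$, since otherwise $N^Cp^{-E}\geq1$ for a suitable $C$.

Consider the random variables of Lemma \ref{first} with $a,a'\in Q_{(n+W)N}$ and $r\leq N$. They are nonnegative, and there are at most $N^C$ of them. By Markov's inequality, outside a set of measure $N^Cp^{-E}$ each is at most $p^E$ times the stated bound on its mean. Fix $(f,t)$ outside this set, and put $I(a)=-\log_pM(a)$. For $a,a',r$ in the above range, parts (a) and (b) give
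\begin{gather}
    0\leq I(a')-I(a)\leq\|a'-a\|_1+E\qquad(a\leq a'),\label{lip}\\
    I(a\vee a')+I(a\wedge a')\leq I(a)+I(a')+E.\label{submod}
\end{gather}
Under the hypotheses of (c) we have $M(a)\leq nrp^{E-r}M(a-re_j)+M(a+re_{j+1})$. One of the two summands is at least $M(a)/2$, so
\begin{equation}\label{dichotomy}
    I(a)-I(a-re_j)\geq r-2E\qquad\text{or}\qquad I(a+re_{j+1})-I(a)\leq1.
\end{equation}

Put $\Psi(a)=I(a)-\sum_{j<m}a_j$, and say that $a$ has \emph{slope} $d$ if all its gaps equal $d$. We start from the vector $a^0$ with entries $a^0_j=(m-j)N$, which has slope $N$. By \eqref{lip},
\[
    \Psi(a^0)\leq\Psi(a^0\vee\tau)\leq\Psi(\tau)+E.
\]
Suppose that we have reached a vector $a$ of slope $d\geq4WE$. Let $r=\lfloor d/4W\rfloor$, so that $r\geq d/8W$, and define
\[
    h(b)=r^{-1}I(a+rb),\qquad b\in Q_W.
\]
The gaps of $a+rb$ are $d+rg_j(b)\geq d-2Wr\geq2r$. Hence \eqref{lip}, \eqref{submod} and \eqref{dichotomy} show that $h$ is $(2E/r)$-admissible; for \ref{A2}, apply \eqref{submod} at the points corresponding to $b+e_j$ and $b'$. Proposition \ref{descent} now provides $b\in Q_W$ such that $a+rb$ has slope $d-r$ and
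\[
    \Psi(a+rb)\leq\Psi(a)+2WE.
\]
We replace $a$ by $a+rb$ and repeat.

The slope stays positive, so the values of $r$ add up to at most $N$. All vectors used are therefore within distance $WN$ of $a^0$, and lie in $Q_{(n+W)N}$ as required. Each step multiplies the slope by at most $1-\frac1{8W}$. After $O(\log(2N/E))$ steps we arrive at a vector $a$ with slope in $(0,4WE)$. With $s=a_{n-1}$ we have $s\one\leq a\leq(s+O(E))\one$, and so
\[
    I(s\one)-ms\leq\Psi(a)+O(E)\leq I(\tau)-mN+O\bigl(E\log(2N/E)\bigr).
\]
Since $M(s\one)=\nu(B(f,p^{-s}))$, this gives \eqref{tubebound}.
\end{proof}

\section{Descent for admissible functions}\label{descsection}

It remains to prove Proposition \ref{descent}, in which $p$ plays no role. We will try to lower the coordinate $b_0$ until the gap $g_0$ is too small to matter, and then induct on $n$. This fails only if some increment of $h$ in the direction $e_0$ is visibly less than $1$. The next lemma says that, in that event, all the other coordinates can be raised a long way at bounded cost. Throughout, implied constants do not depend on $W$, which is chosen last.

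\begin{lemma}\label{ray}
Let $R=n3^n$, let $k\geq1$ and $S\geq s_0=k+R$ be integers, and let $W\geq2nS$. Let $h:Q_W\to\R$ be $\eta$-admissible, with $\eta$ sufficiently small in terms of $n$, and suppose that
\begin{equation}\label{nonfull}
    \partial_0h(-ke_0)<1-3\eta.
\end{equation}
Define $\ell^s,b^s\in\Z^n$ by $\ell^s_j=1-k-R+js$ and $b^s=\ell^s+Re_0$. Then
\[
    h(b^S)\leq h(b^{s_0})+O(1+S\eta).
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{descent} assuming Lemma \ref{ray}]
It is enough to find a strictly increasing $b$ with
\begin{equation}\label{goal}
    \|b\|_\infty=O(1),\qquad\Phi(b)\leq\Phi(0)+O(\eta).
\end{equation}
Indeed, the vector with entries $b_{m-1}+j-m+1$ has all gaps equal to $-1$. It is obtained from $b$ by raising coordinates of index less than $m$ and lowering the others, and by \ref{A1} each such unit move increases $\Phi$ by at most $\eta$. We may also assume that $\eta$ is small in terms of $n$, since otherwise $b=(0,1,\ldots,n-1)$ satisfies \eqref{goal} by \ref{A1}.

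We induct on $n$. If $n=2$, then \ref{A3} applies at the origin, and shows that $b=-e_0$ or $b=e_1$ satisfies \eqref{goal}.

Let $n\geq3$. We first reduce to the case $m\geq2$ by a symmetry. Put
\[
    b^*=(-b_{n-1},\ldots,-b_0),\qquad h^*(b)=h(b^*)+\sum_{j=0}^{n-1}b_j.
\]
Then $g_j(b^*)=g_{n-2-j}(b)$ and $\partial_jh^*(b)=1-\partial_{n-1-j}h((b+e_j)^*)$. So $h^*$ is $\eta$-admissible, the two alternatives in \ref{A3} being exchanged. Moreover $h^*(b)-\sum_{j<n-m}b_j=\Phi(b^*)$, and $b^*$ is strictly increasing whenever $b$ is. The problem for $(h,m)$ is thus equivalent to the problem for $(h^*,n-m)$, and one of $m$, $n-m$ is at least $2$.

Assume then that $m\geq2$. Let $W'=W(n-1)$ and $K=3W'+4$.

\medskip
\noindent\emph{Case 1: $\partial_0h(-ke_0)\geq1-3\eta$ for all $1\leq k\leq K$.}
Summing over $k$ gives $\Phi(-Ke_0)\leq\Phi(0)+3K\eta$. Consider $h'(b')=h(-K,b')$ for $b'\in\Z^{n-1}$ with $\|b'\|_\infty\leq W'$. The gap $g_0(-K,b')$ is at most $-2W'-4$, and all the other gaps are at least $-2W'$. Hence $h'$ inherits \ref{A3} from $h$, as well as \ref{A1} and \ref{A2}. The induction hypothesis, with $m-1$ in place of $m$, gives a strictly increasing $b'$ such that
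\[
    \Phi(-K,b')\leq\Phi(-Ke_0)+W'\eta.
\]
The vector $b=(-K,b')$ is strictly increasing and satisfies \eqref{goal}.

\medskip
\noindent\emph{Case 2: \eqref{nonfull} holds for some $1\leq k\leq K$.}
We apply Lemma \ref{ray}. Here $s_0=O(1)$, so $h(b^{s_0})\leq h(0)+O(1)$ by \ref{A1}. Because $m\geq2$, we have $\sum_{j<m}b^S_j\geq S-O(1)$. Therefore
\[
    \Phi(b^S)\leq\Phi(0)-S+O(1)+O(S\eta).
\]
Choose $S\geq s_0$, depending only on $n$, so large that $-S+O(1)\leq0$. Since $S>R$, the vector $b^S$ is strictly increasing, and it satisfies \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{ray}]
Put $\Delta(b)=h(b+Re_0)-h(b)$ and $\Delta_s=\Delta(\ell^s)$. By \ref{A1} we have $|\Delta|\leq2R$, and by \ref{A2},
\begin{equation}\label{mono}
    \Delta(b')\leq\Delta(b)+R\eta\qquad\text{if $b\leq b'$ and $b_0=b_0'$.}
\end{equation}
So $\Delta_s$ is bounded and almost decreasing, and can rarely drop by much. We claim that a step without a large drop is free: for $s_0\leq s<S$,
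\begin{equation}\label{claim}
    \Delta_s-\Delta_{s+R}\leq\tfrac12\quad\Longrightarrow\quad h(b^{s+1})\leq h(b^s)+O(\eta).
\end{equation}

Grant this for the moment. By \ref{A1} we always have $h(b^{s+1})-h(b^s)\leq n^2$, and by \eqref{mono} we always have $\Delta_s-\Delta_{s+R}\geq-R\eta$. Hence, whether or not the hypothesis of \eqref{claim} holds,
\[
    h(b^{s+1})-h(b^s)\leq2n^2(\Delta_s-\Delta_{s+R})+O(\eta).
\]
Sum over $s_0\leq s<S$. The differences $\Delta_s-\Delta_{s+R}$ telescope to $O(R^2)=O(1)$, and the lemma follows.

To prove \eqref{claim}, fix $s$ with $\Delta_s-\Delta_{s+R}\leq\frac12$ and write $\ell=\ell^s$. All gaps of $\ell$ equal $-s$, and $\ell_j\geq0$ for $j\geq1$. Let
\[
    R_j=n3^{n-j},\qquad w^j=\ell+R_0e_0+\cdots+R_je_j,
\]
so that $R_0=R$ and $w^0=b^s$. We show by induction on $j$ that
\begin{equation}\label{induct}
    h(w^j)\leq h(w^0)+O(\eta)\qquad(0\leq j\leq n-1).
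\end{equation}
Since $b^{s+1}=b^s+(0,1,\ldots,n-1)\leq w^{n-1}$, the last case of \eqref{induct} and \ref{A1} give \eqref{claim}.

The case $j=0$ is trivial. Assume \eqref{induct} for some $j\leq n-2$, and let $z=\ell+R_je_j$. We first check that
\begin{equation}\label{top}
    \partial_jh(z-e_j)<1-2\eta.
\end{equation}
If $j=0$, then $z-e_0\geq-ke_0$ with equality in coordinate $0$, so \eqref{top} follows from \eqref{nonfull} and \ref{A2}. If $j\geq1$, we use the identity
\[
    h(z)-h(\ell)=\bigl[h(z+Re_0)-h(w^0)\bigr]+\bigl[\Delta_s-\Delta(z)\bigr].
\]
The first bracket is at most $O(\eta)$, by \eqref{induct} and \ref{A1}, because $z+Re_0\leq w^j$. The second is at most $\frac12+R\eta$, by \eqref{mono}, because $z\leq\ell^{s+R}$ with equality in coordinate $0$. The left side is a sum of $R_j$ increments of $h$, each at least $-\eta$, and the last of them is $\partial_jh(z-e_j)$. This increment is therefore at most $\frac12+O(\eta)$, which proves \eqref{top} for small $\eta$.

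Now let $b=z+ye_{j+1}$ with $0\leq y<R_{j+1}$. Then $g_j(b)=-s+R_j-y$, while every other gap of $b$ is at most $-s+y$. As $R_j-2y\geq4$, condition \ref{A3} applies at $b$. Its first alternative is excluded by \eqref{top} and \ref{A2}. Hence $\partial_{j+1}h(z+ye_{j+1})\leq\eta$. Since $z\leq w^j$ with equality in coordinate $j+1$, one more use of \ref{A2} gives
\[
    \partial_{j+1}h(w^j+ye_{j+1})\leq2\eta.
\]
Summing over $y$, we obtain $h(w^{j+1})\leq h(w^j)+2R_{j+1}\eta$. This completes the induction.
\end{proof}

\end{document}
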